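\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\su{\subseteq}
\def\lfun{\longrightarrow}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\fm{{\mathfrak m}}
\def\fP{{\mathfrak P}}
\def\cHom{{\mathcal H}om}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\SU{{\mathcal S}{\mathcal U}}
\def\oSU{{\overline{\SU_C(2,L)}}}
\def\oK{{\overline K}}

\begin{document}

\title[Extensions of arbitrary degree on nodal curves]
{Extensions of arbitrary degree and rank-$2$ sheaves on irreducible nodal curves}
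\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be any line bundle of degree $d\ge3$ on an irreducible projective nodal curve $C$. We resolve the rational map $\phi_L\colon\bP(\Ext^1_C(L,\cO_C))\dashrightarrow\oSU$ by an explicit sequence of blow-ups with smooth centers. Bertram did this for smooth curves, and Arcara for nodal curves and generic $L$ of degree $3$ or $4$. The number of blow-ups is bounded in terms of $d$ alone. If $C$ has one node it is $m(m+5)/2$, where $m=\lfloor(d-1)/2\rfloor$. The resulting morphism has connected fibers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In [Ber92], Bertram studied the rational map $\phi_L$ which sends a point $[0\to\cO_C\to E\to L\to0]$ of $\bP_L:=\bP(\Ext^1_C(L,\cO_C))$ to the class of $E$ in the moduli space $\SU_C(2,L)$ of semi-stable rank-$2$ bundles with determinant $L$. For a smooth curve $C$ he resolved it by blowing up $C\su\bP_L$ and then its successive secant varieties, $\lfloor(\deg L-1)/2\rfloor$ centers in all (see also [Tha94]).

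If $C$ is an irreducible nodal curve, the target becomes the closure $\oSU$ of $\SU_C(2,L)$ in the projective moduli space of semi-stable torsion-free sheaves (see [New78] and [Ses82]). Arcara [Arc05] proved that three blow-ups with smooth centers resolve $\phi_L$ when $L$ is generic of degree $3$ or $4$. In those degrees the only unstable extensions are the points of $C$. We know of no earlier explicit resolution for a nodal curve in degree $\ge5$, where the secant varieties enter. Our main theorem covers every degree and every $L$.

\begin{thm}\label{main}
Let $C$ be an irreducible projective nodal curve of arithmetic genus $g\ge1$ over an algebraically closed field. Let $L$ be any line bundle of degree $d\ge3$ on $C$, and let $m=\lfloor(d-1)/2\rfloor$. The procedure of Section $\ref{sequence}$ gives a sequence of blow-ups
$$\bP_{L,r}\overset{\varepsilon_r}{\lfun}\cdots\lfun\bP_{L,1}\overset{\varepsilon_1}{\lfun}\bP_{L,0}=\bP_L,$$
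with smooth centers lying over the unstable extensions, which has the following properties.

$(a)$ The map $\phi_L\circ\varepsilon_1\circ\cdots\circ\varepsilon_r$ extends to a morphism $\phi_{L,r}\colon\bP_{L,r}\to\oSU$, and the exceptional divisors have simple normal crossings.

$(b)$ Each $\bP_{L,i}$ carries a flat family $\cE_{L,i}$ of torsion-free sheaves on $C$. The family $\cE_{L,0}$ is the universal extension, and $\cE_{L,i}$ is either the pull-back of $\cE_{L,i-1}$ or an elementary transformation of it along the new exceptional divisor. All members of $\cE_{L,r}$ are semi-stable, and $\cE_{L,r}$ induces $\phi_{L,r}$.

$(c)$ The number $r$ is bounded by a function of $d$ alone. If $d\le4$, then $r\le3$. If $C$ has one node, then $r=m(m+5)/2$.

$(d)$ The fibers of $\phi_{L,r}$ are connected. Its image consists of the points whose polystable representative has a non-zero section.
\end{thm}

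In characteristic zero, Hironaka's theorem gives some resolution of $\phi_L$ by blow-ups with smooth centers. As in [Ber92] and [Arc05], the point is to know the centers, their number, and the families of sheaves.

The centers which do not lie in an earlier exceptional divisor are the strict transforms of the varieties
$$X_{S,k}:=\overline{\bigcup\,\langle S\cup\{q_1,\dots,q_{k-|S|}\}\rangle}\su\bP_L\qquad(1\le k\le m),$$
where $S$ is a set of at most $k$ nodes, the $q_i$ run over distinct smooth points of $C$, and $\langle\ \rangle$ denotes the linear span. If $C$ has a single node $p$, then for $k=1,\dots,m$ we blow up the cone $X_{\{p\},k}$, the secant variety $X_{\emptyset,k}$, and $k$ further centers. These last lie in the exceptional divisors over $X_{\{p\},k},\dots,X_{\{p\},1}$ and are described in Proposition \ref{onenode}. For $k=1$ we recover Arcara's three centers, with the last two in the opposite order. If $C$ is smooth we recover Bertram's sequence.

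For several nodes and $d\ge5$ our bound on $r$ is recursive and very large, and we have no closed formula. We do not claim that $r$ is minimal.

For generic $L$ of degree $3$ or $4$, part $(d)$ is stated in [Arc05], where connectedness is proved if $g>d$ or $(g,d)=(2,3)$.

Following Bertram and Arcara, we accompany the blow-ups by elementary transformations, which are those of Langton's semi-stable reduction [Lan75]. We perform them on the normalization of $C$, using the generalized parabolic bundles of Bhosle (see [Bho92], and compare [Bho05] and [Abe08] for the fixed determinant and symplectic gluing conditions). This attaches a number $-1$, $0$ or $1$ to each node of an unstable object, and so refines the Harder--Narasimhan stratification. The main step is to find a transversality condition for the refined strata which survives each blow-up. It implies that the most unstable stratum is always defined by monomials in formal coordinates.

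\begin{center}
{\bf Notation}
\end{center}

The ground field $\Bbbk$ has any characteristic, and points are closed points. We write $J$ for the set of nodes, $\delta=|J|$, and $\pi\colon N\to C$ for the normalization. The points over $p\in J$ are $p_1,p_2$. For a sheaf $F$ on $C$, $\deg F=\chi(F)-\operatorname{rk}(F)\chi(\cO_C)$. Unstable means not semi-stable. Projective spaces parametrize lines.

For a vector bundle $V$ on $Y\times N$, we denote by $V_y$ and $V_{p_i}$ its restrictions to $\{y\}\times N$ and $Y\times\{p_i\}$, and we put $V_p=V_{p_1}\oplus V_{p_2}$.

A center may be disconnected, and empty centers are skipped. If a component of a center is a divisor, we count it as part of the new exceptional divisor and remove it from the older ones.

\section{Description of $\phi_L$}\label{descr}

By a \emph{GPB} (generalized parabolic bundle) over a scheme $Y$ we shall mean a pair $(V,K)$ of the following kind. First, $V$ is a rank-$2$ bundle on $Y\times N$ with $\det V\simeq\cT\boxtimes\pi^*L$ for a line bundle $\cT$ on $Y$. This identifies $\det V_{p_1}$ with $\det V_{p_2}$, so $V_p$ has the symplectic form
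$$\Omega_p((v_1,v_2),(w_1,w_2))=v_1\wedge w_1-v_2\wedge w_2.$$
Second, $K$ consists of an isotropic rank-$2$ subbundle $K_p\su V_p$ for each node $p$. The sheaf of $(V,K)$ is
$$\cE:=\ker\Big((1\times\pi)_*V\lfun\bigoplus_{p\in J}V_p/K_p\Big)$$
on $Y\times C$. As the kernel of a surjection of $Y$-flat sheaves, it is flat and commutes with base change. Its members are torsion-free of rank $2$ and degree $d$.

Since $K_p$ is isotropic, the two projections $K_p\to V_{p_i}$ have the same determinant $\mu_p$. Let $\Delta_p\su Y$ be its zero scheme. Off $\Delta_p$, $K_p$ is the graph of an isomorphism, and the sheaf is locally-free at $p$. At a point of $\Delta_p$ we have $K_p=\lambda_1\oplus\lambda_2$ for lines $\lambda_i\su V_{p_i}$, and near $p$ the sheaf is a push-forward from $N$.

A rank-$2$ bundle on $Y\times C$ with determinant $\cT\boxtimes L$ is the sheaf of a GPB with all $\Delta_p$ empty, namely its pull-back to $Y\times N$ together with the gluing. This applies to the universal extension
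$$0\lfun\cO_{\bP_L}(1)\lfun\cE_{L,0}\lfun L\lfun0$$
on $\bP_L\times C$, which induces $\phi_L$.

Now let $(V,K)$ be a GPB over a point, with sheaf $E$. For a line subbundle $M\su V$, put
$$E_M:=E\cap\pi_*M,\qquad \tau_p:=\dim(K_p\cap M_p)-1\in\{-1,0,1\},$$
and let $\oK_p$ be the image of $K_p$ in $V_p/M_p$. We call $\tau=(\tau_p)_{p\in J}$ the \emph{type} of $M$. In a family, a line subbundle $\cM\su V$ has \emph{constant type} if every $V_p/(K_p+\cM_p)$ is locally-free. Its rank $1+\tau_p$ is then locally constant.

\begin{pro}\label{basic}
$(1)$ We have $\deg E_M=\deg M+\sum_p\tau_p$.

$(2)$ The sheaf $E$ is unstable if and only if $\deg E_M>d/2$ for some $M$, and such an $M$ is unique.

$(3)$ If $E$ has a section not lying in $E_M$, then $\tau_p\ne0$ for at most $d-\deg E_M$ nodes.
\end{pro}

\begin{proof}
The sheaf $\pi_*M$ has degree $\deg M+\delta$, and $E_M$ has colength $\sum(1-\tau_p)$ in it. This gives (1). The $E_M$ are exactly the saturated rank-$1$ subsheaves of $E$, and $E_M\oplus E_{M'}\su E$ if $M\ne M'$. This gives (2).

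The quotient $E/E_M$ is the sheaf of sections of $\pi_*(V/M)$ whose value at each $p$ lies in $\oK_p$. If $\tau_p=\pm1$, it is a push-forward from $N$ near $p$, so it is not locally-free there. In (3) we have an injection $\cO_C\to E/E_M$. Its cokernel has length $d-\deg E_M$ and is non-zero at all such nodes.
\end{proof}

If $E$ is unstable, we call the subbundle $M$ in (2) \emph{destabilizing}, and we define the \emph{index} of $(V,K)$ to be
$$(k,t):=\Big(d-\deg E_M,\ \sum_p\tau_p\Big).$$
Thus $k\le m$ and $\deg M=d-k-t$. Indices are ordered lexicographically. The index and the type of an unstable point $y$ of a family are those given by the destabilizing subbundle of $V_y$.

\section{The unstable locus}\label{locus}

Let $(V,K)$ be a GPB over a smooth variety $Y$. Let $y$ be an unstable point of index $(k,t)$, with destabilizing subbundle $M$ of type $\tau$. Put $H=\cHom(M,V_y/M)$ and
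$$\cH_y:=\{\eta\in\pi_*H\mid\eta(K_p\cap M_p)\su\oK_p\text{ for all }p\}.$$
We first explain how this sheaf governs the deformations of $M$.

Let $\ell_1,\ell_2$ be the tautological line bundles on $\bP(V_{p_1})\times_Y\bP(V_{p_2})$. Near the point $(M_{p_1},M_{p_2})$ we define a list $\rho_p$ of $1+\tau_p$ functions.
\begin{itemize}
\item If $\tau_p=-1$, the list is empty.
\item If $\tau_p=0$, then $\rho_p=\det(K_p\to V_p/(\ell_1\oplus\ell_2))$.
\item If $\tau_p=1$, choose generators $e_i$ of $\ell_i$ and sections $f_i$ of $V_{p_i}$ with $\Omega_p(e_i,f_i)=1$. By isotropy, $K_p$ has a basis
\begin{equation}\label{chart}
e_1+af_1+bf_2,\qquad e_2+bf_1+a'f_2.
\end{equation}
We put $\rho_p=(a,a')$. Note that $b$ equals $\mu_p$ up to a unit.
\end{itemize}
Other choices of bases only multiply the differentials of these functions at the given point by non-zero scalars.

Along the fiber over $y$, the differential of $\rho_p$ is a linear map $H_p\to\Bbbk^{1+\tau_p}$. It is surjective, and its kernel is given by the condition $\eta(K_p\cap M_p)\su\oK_p$. This is clear for $\tau_p=\pm1$. For $\tau_p=0$, let $x$ span $K_p\cap M_p$. Then $\oK_p$ is the annihilator of $x$, and the differential is a non-zero multiple of the non-zero functional $\eta\mapsto\Omega_p(x,\eta(x))$.

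A global section of $\cH_y$ induces a map from $E_M$ to $E/E_M$, which has smaller degree. Hence $H^0(\cH_y)=0$, and by Riemann--Roch
\begin{equation}\label{codim}
c:=h^1(\cH_y)=-\chi(H)+\sum_p(1+\tau_p)=d+g-1-2k-t.
\end{equation}

A tangent vector $w\in T_yY$ gives a GPB over $\Bbbk[\epsilon]/(\epsilon^2)$. Locally on $C$, consider the extensions of $M$ to this deformation which satisfy $\rho_p=0$ at the nodes. By the above, they form a torsor under $\cH_y$. Its class defines a map
$$\kappa_y\colon T_yY\lfun H^1(\cH_y).$$

We shall need a formula for $\kappa_y$. Let $Z\su Y$ be a closed subscheme through $y$ over which $M$ extends to a subbundle $\cM$ of constant type, for instance $Z=\{y\}$. Cover $C$ by affine open sets $U_0\supseteq J$ and $U_1\su C\setminus J$ on whose preimages $M$ and $V_y/M$ are trivial. Choose frames $(e^j,f^j)$ of $V$ near $\{y\}\times\pi^{-1}(U_j)$ such that $e^j$ generates $\cM$ over $Z$. In (\ref{chart}) we take $f_i$ proportional to $f^0(p_i)$.

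The values $\rho_p(e^0)$ of $\rho_p$ on the lines spanned by $e^0$ lie in $\cI_Z$. We may replace $e^0$ by $e^0+\lambda f^0$, where $\lambda\in\cI_Z\otimes\cO(\pi^{-1}(U_0))$ has prescribed values over the nodes. Since the differential above is surjective, we can arrange that
\begin{equation}\label{adapted}
\rho_p(e^0)\equiv0\pmod{\fm_y\cI_Z}\quad\text{for all }p.
\end{equation}
We then say that the frames are \emph{adapted} to $Z$. Write $e^1=\alpha e^0+\gamma f^0$, so that $\gamma$ vanishes over $Z$. Then $\kappa_y(w)$ is the class of the cocycle
\begin{equation}\label{cocycle}
e^1\longmapsto(\partial_w\gamma)f^0.
\end{equation}
In particular, $\kappa_y$ is linear.

We can now state the condition which will be carried through the blow-ups. Let $D_1,D_2,\dots$ be finitely many smooth divisors on $Y$, possibly disconnected or empty. Assume that at each point $y$ the local equations $u_i$ of those passing through $y$ have independent differentials, and let $T^D_y\su T_yY$ be the common kernel of these differentials. Let $\cA$ be a line bundle on $Y$ and $s\colon\cA\to\cE$ a map. We call these data \emph{admissible} if:
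\begin{itemize}
\item[(A1)] every $\Delta_p$ is supported on $\bigcup D_i$;
\item[(A2)] $s_y\ne0$ for all $y$, and if $y$ is unstable then $s_y$ does not lie in the destabilizing subbundle;
\item[(A3)] $\kappa_y(T^D_y)=H^1(\cH_y)$ at every unstable point $y$.
\end{itemize}
For an unstable point $y$, let $J^+(y)$ be the set of nodes with $\tau_p=1$.

\begin{thm}\label{local}
Let $Y$ be admissible, and assume that all its unstable points have index $\ge(k,t)$. Then the points of index $(k,t)$ are the points of a closed subscheme $\Sigma\su Y$ with the following properties.

$(a)$ Over $\Sigma$ the destabilizing subbundles form a subbundle of constant type. A morphism $X\to Y$ factors through $\Sigma$ if the pull-back of $V$ has a line subbundle of degree $d-k-t$ and of constant type $\tau$ with $\sum\tau_p=t$.

$(b)$ At $y\in\Sigma$, the ideal of $\Sigma$ in $\widehat\cO_{Y,y}$ is
$$(z_1,\dots,z_c)+(\mu_p\mid p\in J^+(y)),$$
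where the $z_j$, together with the equations $u_i$ of the divisors $D_i$ through $y$, are part of a regular system of parameters.
\end{thm}

\begin{proof}
Let $Q\to Y$ be the relative Quot scheme of invertible subsheaves $M\su V_y$ of degree $n=d-k-t$. It is projective over $Y$. For a type $\tau$ with sum $t$, let $\Sigma_\tau\su Q$ be the determinantal subscheme on which each map $M_p\to V_p/K_p$ has rank $\le1-\tau_p$.

Take a point $(y,M)$ of $\Sigma_\tau$. The kernel of $\pi_*M\to\bigoplus V_p/K_p$ is a subsheaf of $\cE_y$ of degree $\ge n+t=d-k$. So the saturation of $M$ is destabilizing, and it has degree $\ge n$. Since the index of $y$ is $\ge(k,t)$, both inequalities are equalities. Thus $M$ is itself the destabilizing subbundle, it has type exactly $\tau$, and $y$ has index $(k,t)$. Conversely, every point of this index arises in this way.

It follows that $\Sigma_\tau$ represents line subbundles of degree $n$ and constant type $\tau$, and that $\Sigma:=\coprod_\tau\Sigma_\tau\to Y$ is proper and injective.

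Near $x=(y,M)\in\Sigma_\tau$, the scheme $Q$ is the relative Hilbert scheme of sections of the ruled surfaces $\bP(V_y)$, and the section given by $M$ has normal bundle $H$. The standard estimate for relative Hilbert schemes (see [Kol96, I.2.15]) gives $\dim_xQ\ge\dim Y+\chi(H)$. Let $W\su Q$ be the germ at $x$ defined by all the $\rho_p$. By (\ref{codim}), $\dim W\ge\dim Y-c$.

On the other hand, since $H^0(\cH_y)=0$, the space $T_xW$ maps isomorphically onto $\ker\kappa_y$. By (A3) this kernel has codimension $c$, and $\ker\kappa_y+T_y^D=T_yY$. Hence $W$ is smooth, and $\widehat\cO_{W,x}=\widehat\cO_{Y,y}/(z_1,\dots,z_c)$ with the $z_j$ as in $(b)$. By (\ref{chart}), $\Sigma_\tau$ is cut out in $W$ by the $\mu_p$ with $\tau_p=1$. In particular $\Sigma\to Y$ is unramified, so it is a closed immersion.
\end{proof}

To verify (A3) we shall use the following lemma. For a line subbundle $A\su V_y$, let $\cN_A\su\pi_*\cHom(V_y/A,A)$ be the subsheaf of those maps which, as endomorphisms of $V_y$, preserve every $K_p$. A class $\xi\in H^1(\cN_A)$ defines a first order deformation of the GPB at $y$, obtained by regluing the constant deformation by $1+\epsilon\xi$.

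\begin{lem}\label{criterion}
Let $y$ be unstable, and let $A\su V_y$ be a line subbundle other than the destabilizing subbundle $M$. If the deformation defined by each $\xi\in H^1(\cN_A)$ is induced by a vector in $T_y^D$, then \emph{(A3)} holds at $y$.
\end{lem}

\begin{proof}
Composition with the non-zero maps $M\to V_y/A$ and $A\to V_y/M$ gives a map $\cN_A\to\cH_y$. It is an isomorphism at the generic point of $C$, so it is surjective on $H^1$. Suppose that $w$ induces the deformation defined by $\xi$. Using the constant extension of $M$ on each open set of the regluing, we see that $\kappa_y(w)$ is the image of $\xi$, up to sign.
\end{proof}

\begin{cor}\label{start}
The universal extension on $\bP_L$, with its section and no divisors $D_i$, is admissible. Its unstable points have $k\ge1$.
\end{cor}

\begin{proof}
At a point $[e]$, the section generates $A=\cO_N$, and $E_A=\cO_C$ is not destabilizing. We have $\cN_A=L^{-1}$, and the tangent vector $[e+\epsilon\xi]$ induces the deformation defined by $\xi$. So Lemma \ref{criterion} applies. Finally, a destabilizing $E_M$ injects into $L$, and not onto it, because the extension does not split.
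\end{proof}

\section{The elementary blow-up}\label{elementary}

Let $Y$ and $\Sigma$ be as in Theorem \ref{local}. Let $Z\su\Sigma$ be a closed subscheme whose ideal at each of its points, in the coordinates of that theorem, is either $(z_1,\dots,z_c)$ or $(z_1,\dots,z_c,u_i)$ for some $i$. In the first case $J^+(y)$ is empty, so $t\le0$ and $c\ge1$ by (\ref{codim}). Thus $Z$ is smooth of positive codimension.

Let $\varepsilon\colon Y'\to Y$ be the blow-up of $Z$. Its exceptional divisor $D$ and the strict transforms of the $D_i$ have simple normal crossings.

\begin{thm}\label{step}
An elementary transformation of $\varepsilon^*(V,K)$ along $D$ gives a GPB $(V',K')$ over $Y'$ with the following properties.

$(a)$ It is admissible, and $\Delta'_p=\varepsilon^*\Delta_p-\tau_pD$, where $\tau_p$ is regarded as a locally constant function on $D$.

$(b)$ All unstable points of $Y'$ have index $\ge(k,t)$.

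$(c)$ If $y'\in D$ has index $(k,t)$, then it has the same type as $\varepsilon(y')$, and
$$\cI_\Sigma\,\cO_{Y',y'}\su u\,\fm_{y'},$$
where $u$ is a local equation of $D$.
\end{thm}

We shall call this operation the \emph{elementary blow-up} of $Z$. Let us first define the transformation.

\begin{lem}\label{transf}
Let $(V,K)$ be a GPB over a variety $X$. Let $D\su X$ be an effective Cartier divisor with local equation $u$, and let $\cM\su V|_{D\times N}$ be a line subbundle of constant type $\tau$. Put
$$V':=\ker(V\to V|_{D\times N}/\cM),\qquad K'_p:=K_p\cap V'_p.$$
Then $(V',K')$ is a GPB with sheaf $\cE'=\cE\cap(1\times\pi)_*V'$, and $\mu'_p=\mu_pu^{-\tau_p}$. At a point $x\in D$, with $M=\cM_x$ and $E=\cE_x$, there are compatible exact sequences
\begin{gather*}
0\to V_x/M\to V'_x\to M\to0,\qquad 0\to\oK_p\to K'_p\to K_p\cap M_p\to0,\\
0\to E/E_M\to\cE'_x\to E_M\to0.
\end{gather*}
\end{lem}

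\begin{proof}
If $(e,f)$ is a local frame of $V$ with $e$ generating $\cM$ over $D$, then $(e,uf)$ is a frame of $V'$. This gives the first sequence and $\det V'=(\det V)(-D)$.

Since the type is constant, $K_p$ has a local basis whose first $1+\tau_p$ members lie in $\cM_p$ over $D$, and whose other members are independent in the fibers of $V_p|_D/\cM_p$. Multiplying the latter by $u$ gives a basis of $K'_p$. This shows that $K'_p$ is a subbundle of $V'_p$, and it gives the second sequence and $\mu'_p=\mu_pu^{1-\tau_p}/u$. The subbundle $K'_p$ is isotropic because it is so off $D$. The third sequence follows from the first two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Apply Lemma \ref{transf} to the pull-back to $D$ of the destabilizing subbundle over $\Sigma$. Let $s'$ be the restriction of $\varepsilon^*s$ to $(\varepsilon^*\cA)(-D)$. It takes values in $\cE'$. Nothing changes off $D$, and the formula for $\Delta'_p$ and (A1) follow from the lemma.

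Fix $y'\in D$, and let $M$ be the destabilizing subbundle at $y=\varepsilon(y')$. Let $A$ be the subbundle $V_y/M$ of $V'_{y'}$. The corresponding subsheaf of $E'=\cE'_{y'}$ has degree $k<d/2$, so $A$ is not destabilizing. The section $s'_{y'}$ is the image of $s_y$ in $A$, which is non-zero. This proves (A2).

\smallskip
\emph{Proof of $(b)$ and $(c)$.}
Suppose that $y'$ is unstable of index $(k',t')$, with destabilizing subbundle $M'$. Since $M'\ne A$, the maps $M'\to M$ and $E'_{M'}\to E_M$ are injective. Hence $k'\ge k$ and $k'+t'\ge k+t$, which proves $(b)$.

Assume that $(k',t')=(k,t)$. Then $M'\to M$ is an isomorphism. The maps $K'_p\cap M'_p\to K_p\cap M_p$ are therefore injective, and they are bijective because $t'=t$. So the types agree.

Let $R=\cO_{Y',y'}$ and $\fm=\fm_{y'}$. Near each point of the closed fiber of $\Spec R\times N$, choose a section $e$ of $V'$ which generates $M'$ modulo $\fm$. Such neighborhoods cover $\Spec R\times N$. As $M'\simeq M$, we can complete $e$ to a frame $(e,f)$ of $\varepsilon^*V$, and then $(e,uf)$ is a frame of $V'$. Any other choice of $e$ has the form $\alpha e+\beta uf$ with $\beta\equiv0$ modulo $\fm$. Therefore these sections define a line subbundle $M^+$ of $\varepsilon^*V$ over $\Spec R/u\fm$.

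Lift a basis of $K'_p\cap M'_p$ to sections of $K'_p\su\varepsilon^*K_p$. Their $f$-coordinates lie in $u\fm$, so over $R/u\fm$ they lie in $M^+_p$. At the closed point they form a basis of $K_p\cap M_p$. Hence $M^+$ has constant type $\tau$. By Theorem \ref{local}$(a)$, $\Spec R/u\fm\to Y$ factors through $\Sigma$, which proves $(c)$.

\smallskip
\emph{Proof of \emph{(A3)}.}
By the second sequence of Lemma \ref{transf}, a map $\eta\colon M\to A$ preserves $K'_p$ if and only if $\eta(K_p\cap M_p)\su\oK_p$. Thus
\begin{equation}\label{NH}
\cN_A=\cH_y.
\end{equation}

We now compute $(V',K')$ along $\varepsilon^{-1}(y)$, using frames at $y$ adapted to $Z$. A vector $v\in T_yY\setminus T_yZ$ defines a point $[v]$ of this fiber. Take $u\in\cI_Z$ with $\partial_vu\ne0$. Then $e^j$ and $\tilde f^j:=uf^j/\partial_vu$ form frames of $V'_{[v]}$ which vary algebraically with $v$. For $\varphi\in\cI_Z$, the section $\varphi f^j$ of $V'$ restricts to $(\partial_v\varphi)\tilde f^j$. So the transition between the frames is
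\begin{equation}\label{transition}
e^1=\alpha e^0+(\partial_v\gamma)\tilde f^0,\qquad\tilde f^1=\beta\tilde f^0,
\end{equation}
with $\alpha$ and $\beta$ independent of $v$. In the frame $(e^0,\tilde f^0)$ the subspace $K'_p$ is as follows.

Case I: $\tau_p=-1$. Then $K'_p=A_p$, which is independent of $v$.

Case II: $\tau_p=0$. Take a local basis $x_1,x_2$ of $K_p$ with $x_2(y)\notin M_p$. By (\ref{adapted}), after subtracting a multiple of $x_2$ from $x_1$, both $f^0$-coordinates of $x_1$ lie in $\fm_y\cI_Z$. Then $x_1$ and $ux_2/\partial_vu$ form a basis of $K'_p$ whose coordinates are independent of $v$.

Case III: $\tau_p=1$. By (\ref{chart}) and (\ref{adapted}), $K'_p$ is spanned by $e_1+(\partial_vb)\tilde f_2$ and $e_2+(\partial_vb)\tilde f_1$, where $\tilde f_i=uf_i/\partial_vu$. By (A1), $b$ is a unit times a non-constant monomial in the $u_i$. So $\partial_wb=0$ for $w\in T^D_y$.

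Let $y'=[v]$ and $w\in T^D_y$, and consider the tangent vector $[v+\epsilon w]$ to the fiber at $y'$. It lies in $T^D_{y'}$. Indeed, the fiber lies in $D$, and the strict transform of a divisor $D_i$ through $y$ either contains the fiber or meets it in the hyperplane $du_i=0$.

Along this tangent vector every $K'_p$ is constant, and (\ref{transition}) changes by the cocycle (\ref{cocycle}). So it induces the deformation defined by $\kappa_y(w)\in H^1(\cN_A)$, where we use (\ref{NH}). By (A3) at $y$, all classes in $H^1(\cN_A)$ occur. If $y'$ is unstable, Lemma \ref{criterion} gives (A3) at $y'$.
\end{proof}

\section{The sequence of blow-ups}\label{sequence}

When $C$ has several nodes we need a second operation: blow up an intersection $D_i\cap D_j$ and pull back $(V,K)$ and $s$. This preserves indices and types. It also preserves admissibility, since in local coordinates one sees that $T^D_{y'}\to T^D_y$ is surjective for $y'$ over $y$. We use it through the following standard lemma (compare [Gow05]).

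\begin{lem}\label{separate}
Let $h\in\bZ^n$. After a sequence of blow-ups of intersections of two of the divisors, old or new, the positive and negative parts of the pull-back of $\sum_{i=1}^nh_iD_i$ are disjoint. The length of the sequence is bounded in terms of $n$ and $\max|h_i|$.
\end{lem}

\begin{proof}
Call $(i,j)$ bad if $h_i>0>h_j$ and $D_i\cap D_j\ne\emptyset$, and give it the weight $h_i-h_j$. Blow up $D_i\cap D_j$ for the lexicographically first bad pair of largest weight. This pair is no longer bad, and the new divisor has coefficient $h_i+h_j$.

Suppose that the new divisor forms a bad pair with $D_l$. Then $D_l$ met both $D_i$ and $D_j$. The weight of the new pair is smaller than that of $(i,l)$ if $h_l<0$, and smaller than that of $(l,j)$ if $h_l>0$. Hence at most $n^2$ blow-ups lower the largest weight, and we conclude by induction on it.
\end{proof}

We start from $\bP_L$ and number the exceptional divisors in the order in which they appear. The procedure has one \emph{stage} for each pair
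$$(k,t),\qquad1\le k\le m,\quad|t|\le\min(k,\delta),$$
taken in lexicographic order. There are at most $m(m+2)$ stages. No other index can occur, by Corollary \ref{start}, Theorem \ref{step}$(b)$, (A2) and Proposition \ref{basic}(3).

At the beginning of the stage $(k,t)$ the data are admissible and all indices are $\ge(k,t)$. Throughout the stage, $\Sigma$ denotes the current locus of index $(k,t)$. We remove it in three steps.

\smallskip
\emph{Step I.}
Perform the elementary blow-up of the open and closed part $\Sigma^0\su\Sigma$ on which $J^+(y)=\emptyset$. Along the new exceptional divisor, $\cI_\Sigma$ generates the ideal $(u)$. By Theorem \ref{step}$(c)$, this divisor has no point of index $(k,t)$. So from now on $J^+(y)\ne\emptyset$ for all $y\in\Sigma$.

\smallskip
\emph{Step II.}
For $y\in\Sigma$ and distinct $p,q\in J^+(y)$, write $\Delta_p-\Delta_q=\sum h_iD_i$ near $y$, with $h_i=0$ if $y\notin D_i$. List the finitely many vectors $h$ so obtained in lexicographic order. Apply Lemma \ref{separate} in turn to the pull-backs of the corresponding divisors $\sum h_iD_i$. Afterwards the following holds:
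\begin{itemize}
\item[$(*)$] near each $y\in\Sigma$, the divisors $\Delta_p$ with $p\in J^+(y)$ are totally ordered.
\end{itemize}

\smallskip
\emph{Step III.}
Write the smallest of the divisors in $(*)$ as $\sum\nu_i(y)D_i$ near $y$, with $\nu_i(y)=0$ if $y\notin D_i$. By Theorem \ref{local}, the ideal of $\Sigma$ at $y$ is
$$\Big(z_1,\dots,z_c,\ \prod_iu_i^{\nu_i(y)}\Big).$$
The function $\nu_i$ is locally constant on $\Sigma\cap D_i$. Let $Z_i$ be the open and closed subscheme of $\Sigma\cap D_i$ on which it is positive. Its ideal is $(z_1,\dots,z_c,u_i)$. Perform the elementary blow-up of the non-empty $Z_i$ with the largest $i$, and repeat this until $\Sigma$ is empty.

\begin{lem}\label{ends}
Each blow-up in Step III preserves $(*)$ and lowers $\sum_j\max_{y\in\Sigma}\nu_j(y)$.
\end{lem}

\begin{proof}
Let $y'$ be a point of index $(k,t)$ over $y\in Z_i$. By Theorem \ref{step}, $J^+(y')=J^+(y)$, and $\mu'_p=\mu_p/u$ for $p$ in this set. So $(*)$ persists.

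Moreover, all $z_j$ lie in $u\fm_{y'}$, while $(z_1,\dots,z_c,u_i)$ generates $(u)$. Hence $u_i/u$ is a unit at $y'$. So $y'$ is not on the strict transform of $D_i$, and the new monomial at $y'$ is
$$u^{\nu_i(y)-1}\prod_{j\ne i}u_j^{\nu_j(y)}.$$
At the points of $\Sigma\setminus Z_i$ we have $\nu_i=0$ and nothing changes. Thus the term $\max\nu_i$ of the sum is replaced by a smaller one, and the other terms do not increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(a)$--$(c)$]
By Lemma \ref{ends} every stage ends. After the last one there is no unstable point. Let $\cE_{L,i}$ be the sheaf of the GPB over the $i$-th blow-up $\bP_{L,i}$. Each center consists of unstable points or lies in an exceptional divisor, so nothing has changed over the semi-stable extensions. The flat family $\cE_{L,r}$ therefore defines a morphism to the moduli space of torsion-free sheaves which extends $\phi_L$. It lands in $\oSU$ because $\bP_{L,r}$ is integral. This proves $(a)$ and $(b)$.

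Locally, each center lies in at most two of the divisors. By Theorem \ref{step}$(a)$ and induction, the multiplicities of the $\Delta_p$ on $\bP_{L,i}$ are less than $2^i$. If Step II begins on $\bP_{L,i}$, its vectors $h$ lie in $[-2^i,2^i]^i$. Each blow-up at most doubles the largest coefficient of their pull-backs, so by Lemma \ref{separate} the length of Step II is bounded in terms of $i$. If Step III begins on $\bP_{L,i}$, its length is at most $i2^i$ by Lemma \ref{ends}. Since there are at most $m(m+2)$ stages, $r$ is bounded in terms of $d$.

If $m=1$ or $\delta=1$, then at most one $\tau_p$ is non-zero. So Step II is always empty, the stages $(k,-1)$ and $(k,0)$ consist of Step I only, and the stage $(k,1)$ consists of Step III only.

If $m=1$, then $\Delta_p\le D_1$ when the stage $(1,1)$ begins. This stage takes at most one blow-up, and $r\le3$.

Let $\delta=1$, and let $G_j$ be the exceptional divisor of the stage $(j,-1)$. We claim that $\Delta_p$ is always the sum of the strict transforms of the $G_j$ created so far. A center of Step I is transversal to the divisors, so the new divisor has coefficient $-\tau_p$ in $\Delta'_p$. A center of Step III lies generically in exactly one $G_j$ and has $\tau_p=1$, so the new divisor has coefficient $0$. This proves the claim.

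Hence the stage $(k,1)$ has one center in each of $G_k,\dots,G_1$. By Propositions \ref{joins} and \ref{onenode} below, none of the centers is empty. Therefore
$$r=\sum_{k=1}^m(k+2)=\frac{m(m+5)}2.\qedhere$$
\end{proof}

\section{Description of the centers}\label{centers}

For a subscheme $\Gamma\su C$ of length $k<d$, let
$$\langle\Gamma\rangle:=\bP\big(\ker(\Ext^1_C(L,\cO_C)\to\Ext^1_C(L\otimes\cI_\Gamma,\cO_C))\big).$$
It consists of the extensions to which the subsheaf $L\otimes\cI_\Gamma\su L$ lifts. There is no non-zero map $L\otimes\cI_\Gamma\to\cO_C$, so $\langle\Gamma\rangle$ has dimension $k-1$. By Serre duality it is the span of $\Gamma$ in $\bP_L=|L\otimes\omega_C|^*$.

\begin{pro}\label{joins}
The center $\Sigma^0$ of Step I of the stage $(k,t)$ is empty if $t>0$. If $t\le0$, it is the disjoint union of the strict transforms of the $X_{S,k}$ with $|S|=-t$, and it has dimension $2k-1+t$.
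\end{pro}

\begin{proof}
The first statement is clear. Let $\Sigma_S\su\Sigma^0$ be the part on which $\tau_p=-1$ exactly for $p\in S$. Since $\dim\bP_L=d+g-2$, formula (\ref{codim}) shows that its components have dimension $2k-1-|S|$. By Theorem \ref{local}, none of them lies in an exceptional divisor. The earlier stages do not touch the points of $\bP_L$ of index $(k,t)$. So $\Sigma_S$ is the closure of the set $X^\circ\su\bP_L$ of extensions of this index and type. It suffices to show that $X^\circ$ has closure $X_{S,k}$ in $\bP_L$.

Let $\Gamma$ consist of $S$ and $k-|S|$ distinct smooth points. A general $e\in\langle\Gamma\rangle$ is not in the span of a proper subscheme of $\Gamma$, so the lift of $L\otimes\cI_\Gamma$ is saturated. It is destabilizing, and it fails to be locally-free exactly at $S$. Thus $e\in X^\circ$, and $X_{S,k}$ lies in the closure of $X^\circ$.

Conversely, let $e\in X^\circ$. Projecting to $L$ identifies $E_M$ with $L\otimes\cI_\Gamma$ for some $\Gamma$ of length $k$, and $e\in\langle\Gamma\rangle$. It also identifies $M$ with $\pi^*L(-B)$ for an effective divisor $B$ of degree $k-|S|$. The scheme $\Gamma$ is determined by $B$ and by the lines $K_p\cap M_p$ for $p\notin S$.

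For $p\notin S$, the lines $M_{p_1}$ and $M_{p_2}$ coincide in the fiber of $E$ at $p$. So $B$ contains both $p_1$ and $p_2$, or neither. In the second case the line $K_p\cap M_p$ is determined by the gluing of $L$. In the first case it contributes one parameter, while $B$ loses two.

Therefore those $\Gamma$ for which $B$ is non-reduced or meets $\pi^{-1}(J)$ depend on fewer than $k-|S|$ parameters. Their spans fill a set of dimension less than $2k-1-|S|$. For all other $\Gamma$ we have $\Gamma=S\cup\pi(B)$ and $\langle\Gamma\rangle\su X_{S,k}$. Hence every component of $X^\circ$ lies in $X_{S,k}$.
\end{proof}

Assume now that $C$ has a single node $p$. Consider the divisor $G_j$ at the moment it is created. Let $y$ be a point of its center, and let $H=\cHom(M,V_y/M)$, which has degree $2j-2-d$. Since $\tau_p=-1$, we have $\cH_y=\pi_*H$, and $\kappa_y$ identifies the fiber of $G_j$ over $y$ with $\bP(H^1(N,H))$. An effective divisor $B$ on $N$ spans the subspace
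$$\langle B\rangle_y:=\bP\big(\ker(H^1(H)\to H^1(H(B)))\big).$$
For $j\le k\le m$, let $\Lambda_{k,j}\su G_j$ be the union of the spaces $\langle p_1+p_2+B'\rangle_y$, over all $y$ and all effective $B'$ of degree $k-j$.

\begin{pro}\label{onenode}
If $C$ has one node, the centers of the stage $(k,1)$ are the strict transforms of $\Lambda_{k,k},\dots,\Lambda_{k,1}$, in this order.
\end{pro}

\begin{proof}
By (\ref{transition}) and Case I after it, the GPB at $[\xi]\in\bP(H^1(H))$ is the extension $0\to A\to V'\to M\to0$ of class $\xi$, with $K'_p=A_p$. It has index $(k,1)$ if and only if it has a line subbundle of degree $d-k-1$ which agrees with $A$ at $p_1$ and $p_2$. Such a subbundle is a saturated lift of $M(-B)$, where $B\ge p_1+p_2$ has degree $k-j+2$.

A lift exists if and only if $[\xi]\in\langle B\rangle_y$. Since $\deg H(B)=k+j-d<0$, smaller divisors have smaller spans, so the lift is saturated for general $[\xi]\in\langle B\rangle_y$. Thus the points of $G_j$ of index $(k,1)$ form a dense subset of $\Lambda_{k,j}$.

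These points are not touched until we reach the center of the stage $(k,1)$ which lies in $G_j$. They are exactly the points of that center which lie on no later exceptional divisor. By the local equations in Step III, they are dense in it.
\end{proof}

\begin{rem}
The variety $\Lambda_{1,1}$ is the line $L_p$ through $p_1$ and $p_2$ of [Arc05]. For $d=5,6$ and one node there are seven centers. They are the node, the curve, the line $L_p$, the cone over $C$ with vertex $p$, the secant variety, the family $\Lambda_{2,2}$ of lines through $p_1$ and $p_2$ in the fibers of $G_2$, and the join $\Lambda_{2,1}$ of $L_p$ with $N$ in $G_1$.
\end{rem}

\section{Fibers of $\phi_{L,r}$}\label{fibers}

In this section we prove Theorem \ref{main}$(d)$. Let $\fP$ be the algebraic stack of GPBs $(V,K)$ equipped with an isomorphism $\det V\simeq\pi^*L$ and a non-zero section $s$ of their sheaf $E$, such that $E$ is semi-stable.

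\begin{lem}\label{smooth}
The stack $\fP$ is smooth. The open substack $\fP^\circ$ on which $E$ is locally-free and $s$ vanishes nowhere is dense.
\end{lem}

\begin{proof}
Without the section, the stack is open in a product of Lagrangian Grassmann bundles over the stack of bundles on $N$ with determinant $\pi^*L$. So it is smooth. On a smooth chart, represent the cohomology of $E$ by a map of vector bundles $F^0\to F^1$. Then $\fP$ is the zero scheme of a section of $F^1$ on the complement of the zero section of $F^0$. It is smooth at a point if every class in $H^1(E)$ is the obstruction to extending $s$ to some first order deformation of $(V,K)$.

Let $\cG$ be the sheaf on $C$ of traceless endomorphisms of $V$ which preserve every $K_p$. Regluing by $\xi\in H^1(\cG)$ gives the obstruction $\xi(s)$. The evaluation map $\cG\to E$ is generically surjective, hence surjective on $H^1$. This proves smoothness.

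Suppose that $\mu_p=0$ at a point, so that $K_p=\lambda_1\oplus\lambda_2$. Deform $K_p$ by taking $b=\epsilon$ in (\ref{chart}), and reglue by a class in $H^1(\cG)$ so that $s$ extends. This shows that $d\mu_p\ne0$ on $\fP$. So $E$ is locally-free on a dense open substack.

At a point of this substack, let $x\in C$ and let $\sigma$ be a germ of a section of $E$ at $x$. On a punctured neighborhood of $x$ we can write $\sigma=\xi(s)$ with $\xi\in\cG$. Regluing by $\xi$ gives a deformation in which $s$ becomes $s+\epsilon\sigma$ near $x$. Hence the condition $s(x)=0$ has codimension $2$ for each $x$, and the condition that $s$ vanish somewhere has codimension $\ge1$.
\end{proof}

In particular, taking the class of $E$ defines a morphism $\fP\to\oSU$.

\begin{lem}\label{chains}
$(a)$ If the sheaf $E$ of a GPB is semi-stable, then the associated polystable sheaf is also the sheaf of a GPB. It has a non-zero section if $E$ has one.

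$(b)$ Two points in the same fiber of $\fP\to\oSU$ are joined within that fiber by a chain of families over irreducible varieties.
\end{lem}

\begin{proof}
Suppose that $E$ is not stable, and choose $M$ with $\deg E_M=d/2$. Apply Lemma \ref{transf} to the constant family over $\Spec\Bbbk[u]$, along $u=0$. The new sheaf is $E_M\oplus uE[u]$. Its general member is $E$ and its special member is $E_M\oplus E/E_M$.

Let $s$ be a non-zero section of $E$. If $s$ lies in $E_M$, it is a section of the new family which is non-zero on every member. Otherwise $us$ is such a section. This proves $(a)$, and it reduces $(b)$ to the case of two points with the same sheaf $E$.

Let $I$ be the set of nodes at which $E$ is not locally-free, and let $V^\flat$ be $\pi^*E$ modulo torsion. In any GPB with sheaf $E$, the bundle $V$ contains $V^\flat$, with colength one at each point over $I$ and with equality elsewhere. For $p\in I$, $K_p$ is the image of $V^\flat_p$. For $p\notin I$, it is the graph of the gluing of $E$.

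Conversely, every such enlargement of $V^\flat$ has the same determinant and defines a GPB with sheaf $E$. These enlargements are parametrized by $(\bP^1)^{2|I|}$. The isomorphisms $\det V\simeq\pi^*L$ form a $\mathbb G_m$-torsor over this space, and the sections vary in $H^0(E)\setminus\{0\}$. So all points of $\fP$ with sheaf $E$ belong to one family over an irreducible variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(d)$]
Let $\bP_{L,r}\to Y^*\to\oSU$ be the Stein factorization of $\phi_{L,r}$. A point of $\fP^\circ$ is a semi-stable extension of $L$ by $\cO_C$, so we have a morphism $\fP^\circ\to\bP_{L,r}\to Y^*$. Since $\fP$ is normal and $Y^*\to\oSU$ is finite, it extends uniquely to a morphism $\psi\colon\fP\to Y^*$ over $\oSU$.

Locally on $\bP_{L,r}$, after trivializing $\cT$ and $\cA$, our GPB and its section define a morphism to $\fP$. Its composition with $\psi$ agrees with $\bP_{L,r}\to Y^*$ on a dense open set, hence everywhere. So $\psi$ is surjective.

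By Lemma \ref{chains}$(b)$ and the finiteness of $Y^*\to\oSU$, the map $\psi$ is constant on each fiber of $\fP\to\oSU$. Therefore $Y^*\to\oSU$ is injective, and the fibers of $\phi_{L,r}$ are connected.

We have also shown that $\bP_{L,r}$ and $\fP$ have the same image in $\oSU$. By Lemma \ref{chains}$(a)$, the description of this image follows once we know that every point of $\oSU$ is represented by the sheaf of a GPB.

Let $q$ be a smooth point of $C$, and let $n$ be large. For every $E\in\SU_C(2,L)$ the bundle $E(nq)$ is globally generated, so it has a nowhere vanishing section. Thus the morphism which Theorem \ref{main}$(a)$ attaches to $L(2nq)$ is dominant, hence surjective. Twisting its GPBs by $\cO_N(-nq)$ gives the required representatives.
\end{proof}

\section{Applications}

\begin{cor}\label{onto}
If $d\ge2g-1$, then $\phi_{L,r}\colon\bP_{L,r}\to\oSU$ is a surjective morphism with connected fibers from a smooth projective rational variety.
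\end{cor}

\begin{proof}
Every rank-$2$ sheaf $E$ of degree $d$ has $\chi(E)=d+2-2g>0$. Now apply Theorem \ref{main}$(d)$.
\end{proof}

Arcara deduced the next statement from his resolution when $g=2$ and $\deg L$ is odd. His argument now applies in every genus and degree. For a different approach to the singularities of these moduli spaces, through local models, see [Fal96].

\begin{cor}
For every irreducible projective nodal curve $C$ of arithmetic genus $\ge1$ and every line bundle $L$ on $C$, the normalization morphism of $\oSU$ is bijective.
\end{cor}

\begin{proof}
After twisting we may assume that $d\ge\max(3,2g-1)$. The morphism of Corollary \ref{onto} factors through a surjection onto the normalization. So the fibers of the normalization morphism are connected as well as finite.
\end{proof}

\end{document}
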